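\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[]{Optimal Constants in Payne's Plate Inequalities\\ on Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda$, $\Lambda$ and $\Gamma$ be the first Dirichlet, buckling and clamped plate eigenvalues of a bounded convex domain. Payne's inequalities
$$\Lambda \leq 4\lambda \qquad \mbox{and} \qquad \Gamma \leq \tfrac{16}{3}\lambda^2$$
date from 1960. We determine the optimal constants in every dimension $n \geq 2$. They are $3.7570\dots$ and $5.1387\dots$, the values on an infinite slab, and no bounded domain attains them. The proof uses the P-function of the ground state as the amplitude of a test function, together with a stability estimate derived from the Brascamp--Lieb inequality. As a consequence, we obtain the sharp upper bound for the first Stokes eigenvalue of a convex planar domain in terms of $\lambda$.
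\end{abstract}

\maketitle

\section{Introduction and results}

Three eigenvalues describe the basic mechanics of a bounded convex domain $\Omega \subset \mathbb{R}^n$, $n \geq 2$:
$$ \lambda = \min_{H^1_0(\Omega)} \frac{\int |\nabla w|^2}{\int |w|^2}, \qquad \Lambda = \min_{H^2_0(\Omega)} \frac{\int |\Delta w|^2}{\int |\nabla w|^2}, \qquad \Gamma = \min_{H^2_0(\Omega)} \frac{\int |\Delta w|^2}{\int |w|^2}.$$
They correspond to the fundamental tone of a membrane, the load at which a clamped plate buckles, and the fundamental tone of that plate. We ask how large the plate eigenvalues can be once $\lambda$ is known. The answer involves the roots
\begin{align*}
\xi_0 &= 2.365020\dots &&\mbox{of} \quad \tan \xi + \tanh \xi = 0,\\
\xi_1 &= 1.199678\dots &&\mbox{of} \quad \xi \tanh \xi = 1,\\
\xi_2 &= 2.798386\dots &&\mbox{of} \quad \xi \tan \xi = -1.
\end{align*}

\begin{thm}[Main Result] Every bounded convex domain in $\mathbb{R}^n$, $n \geq 2$, satisfies
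$$ \Lambda < \Lambda_* \cdot \lambda, \qquad \mbox{where} \quad \Lambda_* = \frac{4(\xi_1^2 + \xi_2^2)}{\pi^2} = 3.7570\dots$$
In each dimension the constant is optimal.
\end{thm}

\begin{thm} Every bounded convex domain in $\mathbb{R}^n$, $n \geq 2$, satisfies
$$ \Gamma < \Gamma_* \cdot \lambda^2, \qquad \mbox{where} \quad \Gamma_* = \left(\frac{2\xi_0}{\pi}\right)^4 = 5.1387\dots$$
In each dimension the constant is optimal.
\end{thm}

Both constants are approached by flat boxes. No computer verification enters the proof beyond the decimal values of the three roots and arithmetic with them.

\subsection{Plates and membranes: Historical Remarks.} Payne proved that $\Lambda$ dominates the second Dirichlet eigenvalue \cite{pay55}. In the opposite direction, he showed \cite{pay60} (see also \cite{pay67}) that convex planar domains satisfy
$$ \Lambda \leq 4 \lambda \qquad \mbox{and} \qquad \Gamma \leq \tfrac{16}{3} \lambda^2.$$
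On an interval the first ratio is exactly 4, which makes that constant look optimal. It is not: a long strip buckles more easily if it also oscillates along its length. Acampora, Cristoforoni, Nitsch and Trombetti \cite{acnt}, whose work is the closest to ours, showed that the inequality is not sharp and improved it. The slab values themselves come from a standard separation of variables. To our knowledge, the optimal constant for convex domains was unknown in both inequalities, even in the plane.

Slabs have recently been shown to be extremal in two second order problems, by Deng \cite{deng} for the planar P\'olya functional and by Della Pietra \cite{dp} for ratios of $p$-Laplace eigenvalues. The latter proof, like ours, combines log-concavity with one-dimensional profiles. The additional difficulty in Theorem 1 is that the extremal mode is not one-dimensional.

\subsection{Stokes flow and isoperimetry.} On a simply connected planar domain, passing to the stream function identifies $\Lambda$ with the first eigenvalue of the Stokes operator with no-slip boundary conditions \cite{kelliher}. Theorem 1 therefore says that the slowest Stokes mode in a convex container decays less than $\Lambda_*$ times as fast as the slowest heat mode, and this factor is optimal.

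Our theorems can also be combined with P\'olya's inequality $\lambda \leq (\pi^2/4) |\partial \Omega|^2/|\Omega|^2$, which holds for convex domains in all dimensions \cite{polya, brasco}. This gives
$$ \Lambda < (\xi_1^2 + \xi_2^2) \frac{|\partial \Omega|^2}{|\Omega|^2} \qquad \mbox{and} \qquad \Gamma < \xi_0^4 \, \frac{|\partial \Omega|^4}{|\Omega|^4},$$
again with optimal constants.

\subsection{Our Approach.} The strategy comes from the work of Hoskins and Steinerberger \cite{hs} on the gradient of the torsion function. They start from a P-function estimate, observe that it is lossy when the P-function is far from constant, and improve it by a dichotomy. A stability theorem handles domains far from a model domain, and a separate argument handles those close to it.

Our model is the slab, and our P-function is that of Payne and Stakgold \cite{ps, sperb},
$$ P = |\nabla \phi|^2 + \lambda \phi^2,$$
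where $\phi$ is the Dirichlet ground state. On a slab, $P$ is constant. On any convex domain we may write $\phi = \sqrt{P/\lambda}\,\cos y$, and we treat the phase $y$ as a coordinate across the domain. If $F$ is the profile of a plate mode on the slab, our test function is $P \cdot F(y)$. Its energy falls short of the slab value by a multiple of a deficit $\D$ that controls the variation of $P$. This already proves Theorem 2.

For Theorem 1 the test function must also oscillate, and we need a direction in which this is cheap. A stability estimate provides one: some directional derivative of $\phi^2$ is bounded in terms of $\D$. Its proof uses two known devices. One is to differentiate the determinant of the Hessian, as in the convexity estimates of \cite{cf, msy}. The other is to combine such Bochner formulas with the Brascamp--Lieb inequality, in the spirit of Klartag's work on Hessian metrics \cite{klartag, kk}.

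\section{Observations and Remarks}

Until the last step of \S 3.4, we assume that $\partial \Omega$ is smooth with positive principal curvatures. We scale $\Omega$ so that $\lambda = 1$, normalize $\phi>0$ by $\int \phi^4 = 1$, and write $\E h = \int_\Omega h \phi^4 dx$. Matrix norms are Hilbert--Schmidt norms.

\subsection{Amplitude and phase.} Put
$$ V = -\log \phi, \qquad z = \nabla V, \qquad W = D^2 V, \qquad S = 1 + |z|^2, \qquad \omega = W/S.$$
Then $P = \phi^2 S$, and the eigenvalue equation reads $\Delta V = S$. The matrix $W$ is positive semidefinite by Brascamp and Lieb \cite{bl}, and in fact $W \geq \pi^2/\mbox{diam}(\Omega)^2$ by Andrews and Clutterbuck \cite{ac}. Hence $\omega$ is positive definite with trace 1. By the Hopf lemma,
$$\omega = P^{-1} (\nabla \phi \otimes \nabla \phi - \phi D^2 \phi)$$
is smooth on $\overline\Omega$. Since $-D^2\phi$ is positive on vectors tangent to $\partial \Omega$, we also have $\omega^{-1} = O(1/\phi)$. As $|z| = O(1/\phi)$, these facts justify all integrations by parts below.

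We define the phase $y = \arctan |z|$ and abbreviate
$$ s = \sin y, \qquad c = \cos y, \qquad t = \tan y = |z|.$$
Thus $S = 1/c^2$ and $\phi = c\sqrt{P}$. The phase is smooth on $\overline{\Omega}$ away from the critical point of $\phi$, and equals $\pi/2$ on $\partial \Omega$. Let
$$ N = z/t, \qquad \zeta = N - \omega N, \qquad \sigma = \zeta \cdot N, \qquad \kappa = \zeta \cdot \omega N, \qquad r = 1 - |\omega|^2.$$
Differentiation gives
\begin{equation}\label{grad}
\nabla y = \omega N = N - \zeta, \qquad \nabla P = -2tP \zeta, \qquad |\zeta|^2 = \sigma - \kappa.
\end{equation}
We have $\sigma^2 \leq |\zeta|^2$, and the eigenvalues of $\omega - \omega^2$ lie in $[0, r/2]$. Therefore
\begin{equation}\label{basic}
0 \leq \kappa \leq \sigma - \sigma^2, \qquad 2\kappa \leq r \leq 1.
\end{equation}
In the plane, $\kappa = r/2 = \det \omega$. On a slab, $\sigma$, $\kappa$ and $r$ all vanish. Our deficits are
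$$ \D = \int P^2 s^2 \sigma = \E[S t^2 \sigma], \qquad \D' = \int P^2 s^2 \kappa = \E[S t^2 \kappa], \qquad \D_* = \D - \frac{\D'}{8}.$$
Note that $0 \leq \D' \leq \D$ and $\int c^2|\nabla P|^2 = 4(\D - \D')$.

\begin{lemma} If $\psi = \psi(y)$ is smooth and odd and $j \in \{1,2\}$, then
\begin{align}
\dv (P^j \psi N) &= P^j \Big[ \psi' + \sigma \Big( \Big(\frac1t - (2j-1)t\Big) \psi - \psi' \Big) \Big], \label{id1}\\
\dv (P^j \psi \zeta) &= P^j \Big[ \frac{\psi}{sc}(r - \kappa) + (\psi' - 2t \psi) \kappa - 2jt\psi (\sigma - \kappa) \Big]. \label{id2}
\end{align}
Moreover,
\begin{equation}\label{mom}
\E t^2 = \tfrac13, \qquad \E t^4 = 1 - 2\D, \qquad \E[S^2 r] = 4\D.
\end{equation}
\end{lemma}
\begin{proof} Both vector fields are smooth because $\psi$ is odd. Identity \eqref{id1} follows from \eqref{grad} and $\dv N = \sigma/(sc)$. The matrix $T = S\cdot \mbox{Id} - W$ has divergence-free rows, so
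$$\dv(St\zeta) = \dv (Tz) = S^2 r.$$
Multiplying $St\zeta$ by $P^j\psi/(St)$ and using \eqref{grad} gives \eqref{id2}. The first formula in \eqref{mom} is $\int \dv(\phi^4 z) = 0$. For the other two, integrate \eqref{id1} and \eqref{id2} with $j = 2$ and $\psi = sc$.
\end{proof}

\subsection{Payne's argument.} Payne's test function is $\phi^2$. By \eqref{mom},
\begin{equation}\label{payne}
\int |\nabla \phi^2|^2 = \frac43, \qquad \int (\Delta \phi^2)^2 = 4\,\E (t^2-1)^2 = \frac{16}{3} - 8\D.
\end{equation}
Discarding $\D$ gives both of his inequalities. The loss has two sources: $\cos^2 y$ is not the profile of a plate mode, and $\phi^2$ does not oscillate. To add oscillation, let $f \in H^2_0(\Omega)$ be real, let $\theta$ be a unit vector, and set $w = f e^{ik\theta \cdot x}$. Then
\begin{equation}\label{osc}
\begin{split}
\int |\Delta w|^2 &= \int (\Delta f)^2 + 2k^2 |\nabla f|^2 + k^4 f^2 + 4k^2 (\partial_\theta f)^2,\\
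\int |\nabla w|^2 &= \int |\nabla f|^2 + k^2 f^2.
\end{split}
\end{equation}
Complex test functions are admissible, since one can pass to the real or imaginary part. The term $4k^2 (\partial_\theta f)^2$ has no counterpart on the slab and will have to be paid for.

\subsection{The slab.} The next lemma shows that our constants cannot be lowered, since the box $(-L,L)^{n-1} \times (-1,1)$ has $\lambda \to \pi^2/4$ as $L \to \infty$.

\begin{lemma} Every bounded domain contained in $\mathbb{R}^{n-1} \times (-1,1)$ has $\Gamma \geq \xi_0^4$ and $\Lambda \geq \xi_1^2 + \xi_2^2$.
\end{lemma}
\begin{proof} We have $\int (\Delta w)^2 = \int |D^2 w|^2 \geq \int (\partial_n^2 w)^2$, and $\xi_0^4$ is the first eigenvalue of the clamped beam on $(-1,1)$. This proves the first claim.

For the second, take the Fourier transform in the first $n-1$ variables. At a frequency of length $k>0$, the eigenvalues of the resulting problem on $(-1,1)$ are $k^2 + \mu^2$ with $\mu>0$. Odd modes satisfy $\mu \cot \mu = k \coth k$, and even modes satisfy $-\mu \tan \mu = k \tanh k$. Since $\pi^2 > \xi_1^2 + \xi_2^2$, only $\mu < \pi$ matters, and this excludes odd modes. For even modes let $h = k \tanh k = -\mu \tan \mu$, where $\pi/2 < \mu < \pi$. Then
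$$ 2\frac{dh}{d(k^2)} = 1 + \frac{h - h^2}{k^2} > 0, \qquad -2\frac{dh}{d(\mu^2)} = 1 - \frac{h - h^2}{\mu^2} > 0.$$
So $k^2 + \mu^2$ decreases for $h < 1$ and increases for $h > 1$. Its minimum is attained at $(k,\mu) = (\xi_1, \xi_2)$.
\end{proof}

We now rescale the slab to width $\pi$ and treat two cases at once:
$$ \mbox{vibration:} \quad k = \mu = \frac{2\xi_0}{\pi}, \qquad \qquad \mbox{buckling:} \quad k = \frac{2\xi_1}{\pi}, \quad \mu = \frac{2\xi_2}{\pi}.$$
In each case there are $p, q > 0$ with $p + q = 1$ such that
$$ F(y) = p \cos \mu y + q \cosh ky$$
has double zeros at $\pm \pi/2$. Thus $G = F/c^2$ is smooth and even on $[-\pi/2, \pi/2]$. Put
$$ \gamma = G'/t, \qquad \delta = -\gamma'/t, \qquad I = \int_0^y F, \qquad \Theta = \frac{F - I/t + 3tI}{t^2},$$
and introduce the constants
$$ \alpha = k^2 - \mu^2 \leq 0, \qquad \ell = q(k^2 + \mu^2), \qquad m = F''(\pi/2), \qquad g = 1 + F''(0)/2.$$
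We record that
\begin{equation}\label{ode}
\begin{aligned}
F' &= sc(\gamma - 2G), & F'' &= (1/t - t)F' - s^2(2\gamma + \delta),\\
F''' &= \alpha F' + k^2 \mu^2 I, \qquad & F'' &= \ell \cosh ky - \mu^2 F.
\end{aligned}
\end{equation}
All we need to know about $F$ is collected in the following lemma, proved in \S 4.

\begin{lemma} On $[0, \pi/2)$ we have
$$0 \leq \gamma \leq 2g, \qquad 0 \leq \delta \leq 2\gamma, \qquad 1 \leq G \leq 1 + 2g \log (1/c).$$
The functions
\begin{align*}
U_1 &= \delta F'' + G \left( 4k^2 F - 4\ell \cosh ky - k^2 \mu^2 \Theta \right),\\
U_2 &= \alpha c^2 \gamma^2 + 2\gamma \left( 2\ell \cosh ky - 2k^2 F + k^2 \mu^2 I/t \right)
\end{align*}
and the constant $g$ satisfy
\begin{align*}
\mbox{vibration:} \qquad & U_1 \leq -6.14, \qquad U_2 \leq 3.04, \qquad 0.1324 < g < 0.1325,\\
\mbox{buckling:} \qquad & U_1 \leq -7.65, \qquad U_2 \leq 1.05, \qquad 0.05594 < g < 0.056.
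\end{align*}
\end{lemma}

\section{Proof of Theorem 1 and Theorem 2}

\subsection{Outline of the Argument.} Let $\K$ be the smallest eigenvalue of the matrix $\E W$ and let $\theta$ be a corresponding unit eigenvector. Subscripts $\theta$ denote components or derivatives in this direction. Integration by parts gives
$$ \K = \E W_{\theta\theta} = 4\, \E z_\theta^2 = \int (\partial_\theta \phi^2)^2.$$
Since $\E W$ has trace $4/3$, we have $0 \leq \K \leq 4/(3n)$. The number $\K$ plays the role that the Fraenkel asymmetry plays in \cite{hs}. There are three steps.
\begin{enumerate}
\item We bound $\K$ in terms of the deficit.
\item We show that $P \cdot F(y)$ gains a multiple of the deficit over the slab.
\item If $\K$ is large, the first step lets an oscillating version of $\phi^2$ beat the slab. If $\K$ is small, the gain from the second step pays for the oscillation.
\end{enumerate}

\subsection{Part 1: Stability.}

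\begin{proposition} We have
$$ \K \left(1 - \tfrac34 \K\right) \leq \tfrac{38}{15} \D_* \quad \mbox{if } n = 2, \qquad \quad \K \left(1 - \tfrac98 \K\right) \leq \tfrac{13}{6} \D_* \quad \mbox{if } n \geq 3.$$
\end{proposition}

\begin{proof} At each point we use an orthonormal basis in which $\omega = \mbox{diag}(a_1, \dots, a_n)$, and we put $b_j = 1 - a_j$. Thus $\sum b_j z_j^2 = \sigma t^2$ and $\partial_j S = 2S a_j z_j$. Let
$$\mathcal{E} = \sum_j |\partial_j \omega|^2/a_j.$$

\emph{Step 1: a variance estimate.} The Brascamp--Lieb inequality \cite[Theorem 4.1]{bl} for the measure $e^{-4V}dx$ states that
$$\E h^2 \leq \tfrac14 \E \langle W^{-1} \nabla h, \nabla h \rangle$$
for all $C^1$ functions $h$ with $\E h^2 < \infty$ and $\E h = 0$. We apply it to the entries of $\sqrt{S}(\omega - \omega_0)$, where the constant matrix $\omega_0$ is chosen to make their means vanish. Using $|A+B|^2 \leq S|A|^2 + (S/t^2)|B|^2$, we get
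\begin{align*}
\E[S|\omega - \omega_0|^2] &\leq \frac14 \E \sum_j \frac{|\partial_j \omega + a_j z_j (\omega - \omega_0)|^2}{a_j}\\
&\leq \frac14 \E[S \mathcal{E}] + \frac14 \E[S|\omega - \omega_0|^2].
\end{align*}
Hence $\E[S|\omega - \omega_0|^2] \leq \frac13 \E[S\mathcal{E}]$.

The mean of $\omega$ for the probability measure $\frac34 S \phi^4 dx$ is $\bar\omega = \frac34 \E W$. Since the mean minimizes the quadratic deviation,
$$ \tfrac23 (1 - |\bar\omega|^2) = \tfrac12 \E[Sr] + \tfrac12 \E[S|\omega - \bar\omega|^2] \leq \tfrac12 \E[Sr] + \tfrac16 \E[S\mathcal{E}].$$
The matrix $\bar\omega$ has trace 1 and smallest eigenvalue $\bar a = \frac34 \K$, so
$$|\bar\omega|^2 \leq (1 - (n-1)\bar a)^2 + (n-1)\bar a^2.$$
By \eqref{basic} and \eqref{mom}, we also have $\E[Sr] = \E[S^2r] - \E[St^2r] \leq 4\D - 2\D'$. Altogether,
\begin{equation}\label{var}
(n-1)\K\left(1 - \tfrac{3n}{8}\K\right) \leq 2\D - \D' + \tfrac16 \E[S \mathcal{E}].
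\end{equation}

\emph{Step 2: a Bochner formula.} Let $\mathcal{M}h = (\phi^4 S)^{-1} \dv (\phi^4 S \nabla h)$. Differentiating $\Delta V = S$ twice gives $\Delta W = 2W^2 + 2z \cdot \nabla W$. Substituting $W = S\omega$, we find
$$ \mathcal{M} \omega = 2S(\omega^2 - |\omega|^2 \omega) - 2(z + \omega z)\cdot \nabla \omega.$$
It follows that
\begin{equation}\label{boch}
\begin{split}
-\mathcal{M} \log \det \omega &= 2S(n - 1 - nr) + 2(z + \omega z) \cdot \nabla \log\det \omega\\
&\quad + \sum_{i,l,j} \frac{(\partial_j \omega_{il})^2}{a_i a_l}.
\end{split}
\end{equation}

We sort the third derivatives of $V$ into groups. For distinct $i,l,j$ we have $\partial_j \omega_{il} = V_{ilj}/S$. Let $\mathcal{E}_0$ and $Q_0$ be the contributions of these terms to $\mathcal{E}$ and to the last sum in \eqref{boch}. The symmetry of $V_{ilj}$ gives $\mathcal{E}_0 \leq Q_0$.

Now fix $j$ and write $a,b,z$ for $a_j,b_j,z_j$. For $i \neq j$ define $u_i$ by $V_{iij} = S a a_i u_i$, and let $\bar u = \sum a_i u_i$. Sums over $i$ omit $j$, so that $\sum a_i = b$. Since $\omega$ has trace 1,
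$$ \partial_j \omega_{ii} = a a_i (u_i - 2z), \qquad \partial_i \omega_{ij} = a a_i u_i, \qquad \partial_j \omega_{jj} = a(2bz - \bar u).$$
These terms contribute
$$ \mathcal{E}_j = a(2bz - \bar u)^2 + a \sum a_i^2 (u_i - 2z)^2 + 2a^2 \sum a_i u_i^2$$
to $\mathcal{E}$. Their contribution to the last two terms of \eqref{boch} is
\begin{multline*}
2(1+a)z\Big(2bz - \bar u + a\sum (u_i - 2z)\Big) +(2bz - \bar u)^2 \\+ a^2 \sum (u_i - 2z)^2 + 2a\sum a_i u_i^2.
\end{multline*}
This equals $Q_j + 4\big((n+1)b - (n-1)\big)z^2$, where
$$ Q_j = \bar u^2 + \sum (a^2 + 2a a_i) u_i^2 - (4 + 2b) z \bar u + 2abz \sum u_i.$$
Summing over the groups, we obtain
\begin{equation}\label{boch2}
\begin{gathered}
-\mathcal{M} \log \det \omega = \sum_{j=0}^n Q_j + R, \\
R = 4(n+1)\sigma t^2 + 2(n-1)(1 - t^2) - 2nSr.
\end{gathered}
\end{equation}
By \eqref{mom}, $\E[SR] = \big(4(n+1) + 4(n-1) - 8n\big)\D = 0$. The field $\phi^4 S \nabla \log \det \omega$ is $O(\phi)$, so there is no boundary term when we integrate \eqref{boch2}. Thus
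\begin{equation}\label{zero}
\E\Big[ S \sum_{j=0}^n Q_j \Big] = 0.
\end{equation}

\emph{Step 3: the case $n \geq 3$.} Using $a_i \leq b$, we have
\begin{align*}
Q_j - \mathcal{E}_j &\geq \left( b\bar u^2 - 6bz\bar u \right) + \sum \left( a^2 u_i^2 + 2a(b - 2aa_i) z u_i \right)\\
&\quad + \sum \left( ab a_i u_i^2 + 4a a_i^2 z u_i \right) - 8ab^2 z^2.
\end{align*}
We complete the squares and use $|b - 2aa_i| \leq b$ and $\sum a_i^3 \leq b^3$. This yields
$$ Q_j - \mathcal{E}_j \geq -\left( 9b + (n-1)b^2 + 12ab^2 \right) z^2 \geq -(n+11) b z^2.$$
By \eqref{zero}, $\E[S\mathcal{E}] \leq (n+11)\D$. Since $\D \leq \frac87 \D_*$, the right side of \eqref{var} is at most
$$ \tfrac{13}{3}\D - \D' + \tfrac{n-3}{6}\D \leq \tfrac{13}{6}\left(2 + \tfrac{n-3}{4}\right)\D_*.$$
On the left side, $\K \leq 4/(3n)$ implies
\begin{align*}
(n-1)\left(1 - \tfrac{3n}{8}\K\right) &= 2\left(1 - \tfrac98 \K\right) + (n-3)\left(1 - \tfrac{3(n+2)}{8}\K\right)\\
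&\geq \left(2 + \tfrac{n-3}{4}\right)\left(1 - \tfrac98 \K\right).
\end{align*}
The claim follows.

\emph{Step 4: the case $n = 2$.} Here we need a second identity. We have $Q_0 = \mathcal{E}_0 = 0$, each group has a single variable $u$, and $\kappa = ab = \det \omega$. With $\rho = b - a$, so that $\rho^2 = 1 - 4\kappa$,
$$ Q_j = u^2 - (2+4b)bzu, \qquad \mathcal{E}_j = 2\kappa(u^2 - 4bzu + 4bz^2), \qquad \partial_j \log \kappa = \rho(2z - u).$$
Insert \eqref{boch2} into $\mathcal{M}\kappa = \kappa(\mathcal{M}\log\kappa + |\nabla \log \kappa|^2)$. The result is
$$-\mathcal{M}\kappa = \kappa(2\rho^2 + X_1 + X_2), \qquad X_j = Q_j + (12b - 2 - 8\kappa)z^2 - \rho^2(u - 2z)^2.$$
Since $\E[S\mathcal{M}\kappa] = 0$, we get $\E[S\kappa(X_1+X_2)] \leq 0$. We claim that
\begin{equation}\label{pt}
\mathcal{E}_j \leq \tfrac13 Q_j + \kappa X_j + \left(\tfrac{16}{5} b + 4\kappa\right)z^2.
\end{equation}
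In the variable $v = u - 2bz$, half the difference of the two sides is
$$Av^2 - 2\rho b B\, vz + bCz^2,$$
where
\begin{gather*}
A = \tfrac{1}{24} + \tfrac18 \rho^4, \qquad B = \tfrac16 + \tfrac{a}{2}(1 - 3a + 4a^2),\\
C = \tfrac{4}{15} + \tfrac{a}{3} + ab\left(\tfrac{16}{3} + 2a - 4a^2 + 8a^3\right).
\end{gather*}
We have $A \geq \rho^2/7$, so it suffices to show that $C \geq 7bB^2$. From $0 < B \leq \frac16 + a$ we get $7bB^2 \leq \frac{7}{36} + ab(\frac73 + 7a)$. Also $2a - 4a^2 + 8a^3 \geq 4a^2$. Hence
$$ C - 7bB^2 \geq \tfrac{a}{3} + ab(3 - 7a + 4a^2) \geq a\left(\tfrac13 - \tfrac{1}{16}\right) \geq 0,$$
which proves \eqref{pt}. With \eqref{zero} we conclude that $\E[S\mathcal{E}] \leq \frac{16}{5}\D + 4\D'$. The right side of \eqref{var} is then at most $\frac{38}{15}\D - \frac13 \D' \leq \frac{38}{15}\D_*$.
\end{proof}

\subsection{Part 2: Transplanting the slab.} Let
$$f = P\cdot F(y) = \phi^2 G(y).$$
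Since $G$ is even, $f$ is smooth on $\overline\Omega$. It vanishes to second order on $\partial \Omega$, so $f \in H^2_0(\Omega)$. Define
$$ \mathcal{Q} = \int (\Delta f)^2 + \alpha |\nabla f|^2 - k^2\mu^2 f^2.$$

\begin{proposition} In the vibration case, $\mathcal{Q} \leq -\D$. In the buckling case, $\mathcal{Q} \leq -7.1\, \D_*$ and
$$ \int (\partial_\theta f)^2 \leq \begin{cases} 1.24\, \K - 0.24\, \D \quad &\mbox{if } n = 2,\\ 1.24\, \K &\mbox{if } n \geq 3. \end{cases}$$
\end{proposition}

\begin{proof} Let $H = F' + 2tF = sc\gamma$. By \eqref{grad}, $\nabla f = P(F'N - H\zeta)$, and so
$$ |\nabla f|^2 = P^2\left( F'^2 (1 - \sigma) + 4t^2F^2 \sigma - H^2 \kappa \right).$$
Lemma 1 with $j=1$ and \eqref{ode} give $\Delta f = P(F'' + \eta)$, where
\begin{align*}
\eta &= s^2(2\gamma + \delta)\sigma - P^{-1}\dv(PH\zeta)\\
&= s^2\big( (4\gamma + \delta)\sigma + (2\gamma + \delta)\kappa \big) - \gamma r.
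\end{align*}
In the cross term we use the first expression for $\eta$ and integrate by parts. Since $H(\pi/2) = 0$ and $\zeta \cdot \nabla (PF'') = P\big(F'''\kappa - 2tF''(\sigma - \kappa)\big)$,
$$ \int 2P^2 F'' \eta = \int P^2 s^2 \big( 2\delta F'' \sigma + 2\gamma (F'''/t + 2F'')\kappa \big).$$
The odd function $\psi = F'F'' - k^2\mu^2 IF$ vanishes at $\pi/2$, and \eqref{ode} shows that
$$\psi' = F''^2 + \alpha F'^2 - k^2\mu^2F^2.$$
Integrating \eqref{id1} with $j = 2$ therefore gives
$$\int P^2 \psi' = \int P^2 \sigma \big(\psi' - (1/t - 3t)\psi\big).$$
After these substitutions, the coefficient of $P^2\sigma$ in $\mathcal{Q}$ is
\begin{multline*}
\psi' - (1/t - 3t)\psi + \alpha(4t^2F^2 - F'^2) + 2s^2\delta F''\\
= s^2\left( (\delta - 4G)F'' - k^2\mu^2 G\Theta + 4\alpha GF \right).
\end{multline*}
The coefficient of $P^2\kappa$ is $2s^2\gamma(F'''/t + 2F'') - \alpha H^2$. By \eqref{ode}, these coefficients are $s^2U_1$ and $s^2U_2$. We have arrived at the identity
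\begin{equation}\label{main}
\mathcal{Q} = \int P^2 \left( s^2 \sigma U_1 + s^2 \kappa U_2 + \eta^2 \right).
\end{equation}

Lemma 3 and \eqref{basic} imply
$$-\gamma r \leq \eta \leq \gamma s^2 (6\sigma + 2\kappa) \qquad \mbox{and} \qquad (6\sigma + 2\kappa)^2 \leq 36\sigma - 12\kappa.$$
Thus $\eta^2 \leq 4g^2\big(s^2(36\sigma - 12\kappa) + r\big)$, and \eqref{mom} yields
$$\int P^2\eta^2 \leq g^2(160\, \D - 48\,\D').$$
Inserting the bounds of Lemma 3 into \eqref{main} and using $\D' \leq \D$, we get
\begin{align*}
\mbox{vibration:} \qquad &\mathcal{Q} \leq -3.33\,\D + 2.2\,\D' \leq -\D,\\
\mbox{buckling:} \qquad &\mathcal{Q} \leq -7.14\,\D + 0.9\,\D' \leq -7.1\,\D_*.
\end{align*}

It remains to estimate $\partial_\theta f = \phi^2(G'y_\theta - 2Gz_\theta)$. Adding the divergence of the field $\phi^4(2G^2-1)z_\theta\theta$ to the square of this function gives
$$ \int (\partial_\theta f)^2 = \E\left[ (2G^2 - 1)W_{\theta\theta} + G'^2y_\theta^2 - 4(G^2-1)z_\theta^2 \right].$$
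We have $y_\theta^2 = (\theta \cdot \omega N)^2 \leq c^2W_{\theta\theta}$. Lemma 3 gives $0 \leq cG' \leq 2gs$ and $1 \leq G^2 \leq S^{2g} \leq 1 + 2gt^2$. Since $4g(1+g) \leq 0.24$ in the buckling case,
\begin{equation}\label{cost}
\int (\partial_\theta f)^2 \leq \K + 0.24\, \E[t^2 W_{\theta\theta}].
\end{equation}
Let $\D_\theta = \frac12 \E[(TW)_{\theta\theta}]$, with $T$ as in the proof of Lemma 1. As $TW = S^2(\omega - \omega^2)$, we have $\D_\theta \geq 0$. In the plane $\D_\theta = \D$ by \eqref{mom}. Integrating the divergences of $\phi^4 S z_\theta \theta$, $\phi^4 z_\theta^2 z$ and $\phi^4 z_\theta T\theta$ gives three expressions for $2\,\E[z_\theta (Wz)_\theta]$:
$$ 4\,\E[Sz_\theta^2] - \E[SW_{\theta\theta}] = \E[(3t^2 - 1)z_\theta^2] = 2\,\E[Sz_\theta^2] - \D_\theta.$$
The second equality says that $\E[Sz_\theta^2] = \K - \D_\theta$. The first then gives $\E[t^2W_{\theta\theta}] = \K - \D_\theta$, and \eqref{cost} completes the proof.
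\end{proof}

\subsection{The Main Argument.} In the vibration case, $\alpha = 0$ and $k^2\mu^2 = \Gamma_*$. Proposition 2 therefore gives
\begin{equation}\label{endplate}
\Gamma \leq \Gamma_* - \frac{\D}{\int f^2}.
\end{equation}
For buckling we distinguish two cases.

\emph{Far from a slab: $\K \geq 1/20$.} Take $w = \phi^2 e^{i\theta \cdot x/\sqrt{3}}$. By \eqref{payne} and \eqref{osc},
$$ \Lambda \leq \tfrac{19}{5} - \tfrac45 (6\D - \K).$$
Proposition 1 and $\D \geq \D_*$ show that
$$ 6\D - \K \geq \frac{\K(26 - 33.75\,\K)}{19} \quad \mbox{if } n = 2, \qquad 6\D - \K \geq \frac{\K(23 - 40.5\,\K)}{13} \quad \mbox{if } n \geq 3.$$
The right sides are concave in $\K$. They exceed $1/16$ at the endpoints of $[1/20, 2/3]$ and $[1/20, 4/9]$, respectively. Hence $\Lambda \leq 3.75 < \Lambda_*$.

\emph{Close to a slab: $\K < 1/20$.} Take $w = fe^{ik\theta\cdot x}$ with the buckling profile. Proposition 1 gives $\K \leq 2.633\,\D_*$ if $n = 2$, and $\K \leq 2.3\,\D_*$ if $n \geq 3$. In either case Proposition 2 yields $\int (\partial_\theta f)^2 \leq 3.025\,\D_*$. Since $\Lambda_* = k^2 + \mu^2$ and $4k^2 < 2.334$, formula \eqref{osc} shows that
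\begin{equation}\label{endbuck}
\begin{split}
\int |\Delta w|^2 - \Lambda_* \int |\nabla w|^2 &= \mathcal{Q} + 4k^2\int (\partial_\theta f)^2\\
&\leq (-7.1 + 7.07)\,\D_* = -0.03\,\D_*.
\end{split}
\end{equation}

The functions $G$ and $G'$ are bounded, $|\nabla y| \leq 1$ and $\E t^2 = 1/3$. So $\int f^2$ and $\int |\nabla w|^2$ are bounded by absolute constants. By \eqref{endplate} and \eqref{endbuck}, there is an absolute $c_0 > 0$ such that
$$ \Gamma/\lambda^2 \leq \Gamma_* - c_0\D, \qquad \Lambda/\lambda \leq \max\{3.75,\ \Lambda_* - c_0\D\}.$$

Finally, let $\Omega$ be any bounded convex domain with $\lambda = 1$ and $0 \in \Omega$. Choose smooth convex domains $\Omega_j$ with positive curvatures and $(1 - 1/j)\Omega \subset \Omega_j \subset \Omega$. By monotonicity and scaling, all three eigenvalues converge. The ground states converge smoothly on compact subsets of $\Omega$. Fatou's lemma gives
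$$\liminf \D(\Omega_j) \geq \D(\Omega) = \E \langle Tz, z\rangle.$$
The last integral is positive because $W > 0$ and $n \geq 2$. This proves both strict inequalities, and Lemma 2 shows that the constants are optimal. \qed

\section{The one-dimensional estimates}

We prove Lemma 3. The constants follow from
$$q/p = -\cos(\mu\pi/2)/\cosh(k\pi/2), \qquad m = \ell\cosh(k\pi/2), \qquad g = 1 + (\ell - \mu^2)/2.$$
Rounded to five decimals, they are as follows.
$$\begin{array}{l|cccccc}
 & k^2 & \mu^2 & q & \ell & m & g\\ \hline
\mbox{vibration} & 2.26689 & 2.26689 & 0.11728 & 0.53170 & 2.85476 & 0.13241\\
\mbox{buckling} & 0.58330 & 3.17377 & 0.34220 & 1.28566 & 2.32727 & 0.05595
\end{array}$$

\subsection{The shape of the profile.} We expand in powers of $v = s^2 \in [0,1)$. The differential equations for the two functions give $\cos \mu y = \sum A_j v^j$ and $\cosh ky = \sum B_j v^j$, where $A_0 = B_0 = 1$ and
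$$ A_{j+1} = \frac{4j^2 - \mu^2}{(2j+1)(2j+2)}A_j, \qquad B_{j+1} = \frac{4j^2 + k^2}{(2j+1)(2j+2)}B_j.$$
Since $\mu < 2$, we have $A_j < 0 < B_j$ for $j \geq 1$. Write
$$\tfrac12(1-v)\gamma = F + (1-v)\frac{dF}{dv} = \sum_{j \geq 0} x_j v^j.$$
Then $x_0 = g$, and for $j \geq 1$,
$$ (4j+2)x_j = qB_j(2j+2+k^2) - p|A_j|(2j+2-\mu^2).$$

Let $R_j$ be the quotient of the first term by the second. Euler's product formulas and $F'(\pi/2) = 0$ show that
$$ \lim_{j \to \infty} R_j = \frac{qk\sinh(k\pi/2)}{p\mu\sin(\mu\pi/2)} = 1.$$
By the recursions, $R_{j+1} \geq R_j$ holds exactly when
$$ (2j+4+k^2)(2j+2-\mu^2) - 2(4j^2 - \mu^2) \geq 0.$$
This is a concave quadratic in $j$ that is positive at $j = 1$. So $R_j$ first increases and then decreases to 1. The value
$$ R_2 = \frac{qk^2(4+k^2)(6+k^2)}{p\mu^2(4-\mu^2)(6-\mu^2)}$$
is $1.06\dots$ for vibration and $1.23\dots$ for buckling. Therefore $x_j \geq 0$ for all $j \geq 2$.

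Since $\gamma \to 0$ as $v \to 1$, we have $\sum x_j = 0$. Dividing the series by $1-v$ gives
$$\gamma = 2g - 2\sum_{j \geq 1} d_jv^j, \qquad d_j = \sum_{i>j} x_i \geq 0.$$
Letting $v \to 1$ once more shows that $\sum d_j = g$. Consequently
$$ \gamma = 2\sum_{j\geq 1} d_j(1 - v^j), \qquad \delta = 4(1-v)\sum_{j \geq 1} jd_jv^{j-1}.$$
It follows that $2gc^2 \leq \gamma \leq 2g$. As $j(1-v)v^{j-1} \leq 1 - v^j$, we also get $0 \leq \delta \leq 2\gamma$. Integrating $G' = t\gamma$ shows that $G$ is increasing and
$$ 1 + gs^2 \leq G \leq 1 + 2g\log(1/c).$$
In particular,
\begin{equation}\label{Fb}
c^2 \leq F \leq c^2 + 2gc(1-c) \leq c \qquad \mbox{and} \qquad I \leq s.
\end{equation}

\subsection{The bounds for $U_1$ and $U_2$.} The function $\cosh ky$ is convex in $c$, because $\sinh ky/\sin y$ increases with $y$. Comparing it with a tangent and a chord gives
\begin{equation}\label{ch}
\ell\big(1 + k^2(1-c)\big) \leq \ell\cosh ky \leq \ell c + m(1-c).
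\end{equation}
Since $\ell < \min\{m, \mu^2\}$, this implies
$$F'' \leq \ell c + m(1-c) - \mu^2c^2 \leq ms^2.$$

To estimate $\Theta$, let $h = s^{-1}\int_0^y \cos^2 = \int_0^1 \sqrt{1 - s^2x^2}\,dx$. By concavity of the square root, $(2+c)/3 \leq h \leq 1 - s^2/6$. The value of $\Theta$ for the profile $\cos^2 y$ is therefore
$$ \Theta_0 = 3ch - \frac{c^3(h-c)}{s^2} \geq 2c + c^2 - c^3\left(\frac{1}{1+c} - \frac16\right) \geq \frac53 c + c^2.$$
Since $G$ is increasing, $sh \leq I \leq Gsh$. Thus $\Theta \geq G\Theta_0$ where $1/t \geq 3t$, and $\Theta \geq \Theta_0$ elsewhere. In both cases $\Theta \geq \frac53 c + c^2$.

By \eqref{Fb} and \eqref{ch}, the factor multiplying $G$ in $U_1$ is at most
$$ 4k^2\big(c^2 + 2gc(1-c)\big) - 4\ell\big(1 + k^2(1-c)\big) - k^2\mu^2\left(\tfrac53 c + c^2\right).$$
This quadratic in $c$ is convex, as $8g + \mu^2 < 4$. Its values at $c = 0$ and $c = 1$ are $-6.94\dots$ and $-6.76\dots$ for vibration, and $-8.14\dots$ and $-7.74\dots$ for buckling. With $M = 6.76$ and $M = 7.74$, respectively, we obtain
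$$ U_1 \leq 4gms^2 - M(1 + gs^2) \leq -M + g(4m - M).$$
This is less than $-6.14$ for vibration and less than $-7.65$ for buckling.

The same estimates bound the factor multiplying $2\gamma$ in $U_2$ by
$$ 2m + (k^2\mu^2 + 2\ell - 2m)c - 2k^2c^2.$$
The coefficient of $c$ is $0.49\dots$ for vibration and negative for buckling, so this expression is at most $2m + 0.02$. Since $\alpha \leq 0$, we conclude that $U_2 \leq 4g(2m + 0.02)$. This is less than $3.04$ and $1.05$, respectively. \qed

\end{document}
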